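# Tunnelling through the quantum Peierls-Nabarro barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully quantized discrete nonlinear Klein-Gordon system is studied for substrates whose static kinks have no classical Peierls-Nabarro barrier. At one-loop order such kinks are known to feel a periodic Casimir potential. It is proved that this potential governs the exact kink dispersion relation. At weak coupling $\lambda$, the kink band is exponentially narrow if and only if the potential is nonconstant. If the potential has one minimum per period, the band width is $\exp[-(S+o(1))/\lambda]$, where $S$ is its tunnelling action. The estimates are uniform in the kink momentum and hold for chains of up to $\exp(c/\lambda^2)$ oscillators. The one-minimum condition is verified analytically for the sine-Gordon kink profile at every lattice spacing.

## 1 Introduction

A kink in a chain of coupled anharmonic oscillators usually prefers certain positions relative to the lattice, and must cross the Peierls-Nabarro (PN) barrier to get from one to the next. There are exceptional chains in which the static kinks form a continuous family of equal energy. They arise from special discretizations of the field energy [4], or from special substrate potentials, constructed by the Inverse Method of Flach, Zolotaryuk and Kladko [3]. Following Speight [1], we call such substrates *transparent*.

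Speight observed that quantization should restore the barrier [1, 2]. The zero-point energy $\mathcal E(b)$ of the phonons depends periodically on the kink position $b$, and he computed this quantum PN (QPN) potential numerically. In his calculation $b$ is a classical variable and the Hamiltonian is truncated at quadratic order, so it does not determine how a quantum kink moves. In [2] he considered quantizing $b$ as a particle in the potential $\mathcal E$, which would give the kink a band spectrum. He left the legitimacy of this procedure open, because it keeps one term of order $\lambda^2$ and discards others.

For a fixed number of degrees of freedom, the lifting of a classical degeneracy by transverse zero-point motion is the miniwell effect of Helffer and Sjöstrand [5]. Tunnelling exponents for nondegenerate wells were obtained by Simon [6], among others. These results do not apply here. A finite chain of $N$ sites has in general a residual classical barrier, of size up to $\lambda^{-2}e^{-cN}$, so $N$ must grow as $\lambda\to0$. Semiclassical estimates in large dimension are known for nondegenerate wells [7] and for diffusions in double-well chains [8], but not, to our knowledge, for tunnelling along a degenerate valley.

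In this paper we quantize every degree of freedom and make no truncation. Let $E(k)$ be the lowest energy of a kink with lattice momentum $k\neq0$. When $\mathcal E$ has one minimum per period, we prove that
$$
E(k)-E(0)=\sin^2(k/2)\,e^{-(S+o(1))/\lambda},\qquad S=\int_0^h\sqrt{2m(b)\,(\mathcal E(b)-\min\mathcal E)}\;db .
$$
Here $h$ is the lattice spacing and $m(b)/\lambda^2$ is the classical inertia of the kink. A freely sliding kink would have a band of width of order $\lambda^2$. The QPN potential therefore does pin the kink, and for transparent substrates the procedure questioned in [2] gives the correct exponent.

The chain may be so long that its total anharmonic energy dwarfs both $\mathcal E$ and the classical kink mass. We handle this by comparison with convex Hamiltonians whose vacuum energies cancel exactly. The upper bound on the band width is then an Agmon estimate. The lower bound comes from a Harnack inequality whose constants do not depend on $N$.

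The theorem is stated in section 3 and proved in sections 4 to 6. In section 7 we apply it to the substrates which were studied numerically in [1].

## 2 Transparent substrates and their static kinks

Fix $h>0$. A *kink profile* is an odd $C^3$ function $f$ with $f'>0$ such that, for some $\mu,\gamma>0$,
$$
\lim_{z\to\infty}(\log f')'(z)=-\mu,\qquad (\log f')''(z)=O(e^{-\gamma|z|}). \tag{1}
$$
Then $f'(z)$ is comparable to $e^{-\mu|z|}$, and $f$ maps $\mathbb R$ onto an interval $(-a,a)$. The Inverse Method defines an even potential on $[-a,a]$ by
$$
h^2V'(f(z))=f(z+h)-2f(z)+f(z-h),\qquad V(\pm a)=0. \tag{2}
$$
The function $q(z)=V''(f(z))$ satisfies
$$
2+h^2q(z)=\frac{f'(z+h)+f'(z-h)}{f'(z)} . \tag{3}
$$
Hence $q'=O(e^{-\gamma|z|})$ and $q\to q_\infty=2(\cosh\mu h-1)/h^2$. It follows that $V''$ is Hölder continuous with exponent $\alpha=\min(1,\gamma/\mu)$.

We extend $V$ to an even $C^2$ function on $\mathbb R$, with $V''$ bounded and $\alpha$-Hölder, and with $V(x)\ge c(|x|-a)^2$ for $|x|\ge a$. The quadratic continuation is one such extension. Throughout, $C$ and $c$ denote positive constants depending only on $V$ and $h$.

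The energy of a bond is
$$
L(x,x')=\frac{(x'-x)^2}{2h^2}+\frac{V(x)+V(x')}{2}.
$$
It has a Bogomol'nyi decomposition, in the spirit of [4]. Let $g(x)=f(f^{-1}(x)+h)$. This is a bi-Lipschitz map of $[-a,a]$ which fixes the endpoints, and $g'(a)=1/g'(-a)=e^{-\mu h}$. Let $\Theta$ be the odd function with $2h^2\Theta'=g-g^{-1}$. On $[-a,a]^2$,
$$
L(x,x')=\Theta(x')-\Theta(x)+\frac1{h^2}\int_{g(x)}^{x'}(g^{-1}(t)-x)\,dt, \tag{4}
$$
since by (2) the two sides have the same gradient, and both vanish at $(a,a)$. Writing $\bar x$ for the point of $[-a,a]$ nearest to $x$, we obtain for all real $x,x'$
$$
L(x,x')\ge\Theta(\bar x')-\Theta(\bar x)+c\left[(\bar x'-g(\bar x))^2+(x-\bar x)^2+(x'-\bar x')^2\right]. \tag{5}
$$
Thus the kinks $f(nh-b)$ minimize the energy in their sector, and their energy is $M=2\Theta(a)$. Taking $x'=x$ shows that $V(x)\ge c(|x|-a)^2$ everywhere. Note also that $\Theta(a)-\Theta(x)=O((a-x)^2)$.

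The Hessian at the kink is the operator
$$
(W_by)_n=h^{-2}(2y_n-y_{n+1}-y_{n-1})+q(nh-b)\,y_n
$$
on $\ell^2(\mathbb Z)$. With $u_n=f'(nh-b)$, equation (3) gives
$$
\langle y,W_by\rangle=\frac1{h^2}\sum_nu_nu_{n+1}\left(\frac{y_{n+1}}{u_{n+1}}-\frac{y_n}{u_n}\right)^2. \tag{6}
$$
So $W_b\ge0$, and its kernel is spanned by $u$. Let $\Pi_b$ be the projection onto the kernel. The operator $W_b$ is a trace class perturbation of the vacuum Hessian $W^{vac}\ge q_\infty$. By continuity and periodicity in $b$, we conclude that $W_b\ge c(1-\Pi_b)$.

## 3 The quantum Peierls-Nabarro potential and the kink band

Let $A_0,A_1$ be bounded, strictly positive operators with trace class difference, and put $A_t=(1-t)A_0+tA_1$. Then $\sqrt{A_1}-\sqrt{A_0}$ is trace class, and we have the standard formulae
$$
\operatorname{Tr}(\sqrt{A_1}-\sqrt{A_0})=\frac12\int_0^1\operatorname{Tr}\big[(A_1-A_0)A_t^{-1/2}\big]dt=\frac1\pi\int_0^\infty\log\det\big[(A_1+s^2)(A_0+s^2)^{-1}\big]ds. \tag{7}
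$$
Since $\sqrt{W_b+\omega^2\Pi_b}=\sqrt{W_b}+\omega\Pi_b$, the QPN potential
$$
\mathcal E(b)=\tfrac12\operatorname{Tr}\big(\sqrt{W_b}-\sqrt{W^{vac}}\big) \tag{8}
$$
is finite, continuous, even and $h$-periodic. The determinant formula in (7) remains valid for it. This is the zero-point sum of [1], written as a trace. Put
$$
v(b)=\mathcal E(b)-\min\mathcal E,\qquad m(b)=\sum_nf'(nh-b)^2,
$$
$$
S=\int_0^h\sqrt{2mv}\,db,\qquad S_*=\sup_J\int_J\sqrt{2mv}\,db, \tag{9}
$$
where $J$ runs over the components of $\{v>0\}$. If $\mathcal E$ is constant we set $S_*=0$; otherwise $S_*>0$. If $\mathcal E$ has exactly one global minimum per period, then $S_*=S$.

To give the kink a momentum, we close the chain into a ring of $N$ sites with $x_{n+N}=-x_n$. In the variables $x=\lambda\phi$, the Hamiltonian of [1] becomes, with $\hbar=1$,
$$
H=-\frac{\lambda^2}2\nabla^2+\frac{U(x)}{\lambda^2},\qquad U(x)=\sum_{n=1}^NL(x_n,x_{n+1}), \tag{10}
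$$
acting on $L^2(\mathbb R^N)$. It commutes with the translation $(Tx)_n=x_{n-1}$, which has order $2N$.

For $k\in(\pi/N)\mathbb Z\cap(-\pi,\pi]$, let $E(k)$ be the lowest eigenvalue of $H$ on wavefunctions satisfying $\Psi(Tx)=e^{ik}\Psi(x)$. The ground state is positive and has $k=0$. By complex conjugation, $E(-k)=E(k)$.

**Theorem.** *For every $\varepsilon>0$ there exist $c_0,\lambda_0>0$ with the following property. If $0<\lambda<\lambda_0$ and*
$$
c_0^{-1}\log(1/\lambda)\le N\le\exp(c_0/\lambda^2), \tag{11}
$$
*then for every allowed momentum $k$,*
$$
e^{-(S+\varepsilon)/\lambda}\sin^2\frac k2\;\le\;E(k)-E(0)\;\le\;e^{-(S_*-\varepsilon)/\lambda}\sin^2\frac k2 . \tag{12}
$$

Taking $k=\pi$ shows that the band is exponentially narrow exactly when $\mathcal E$ is nonconstant. Taking $k=\pi/N$ shows that, when $S_*=S$, the effective mass of the kink is $e^{(S+o(1))/\lambda}$. The classical value is of order $\lambda^{-2}$.

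The proof uses two auxiliary small parameters, $\omega$ and $\delta$. Parameters are chosen in the order $\varepsilon,\omega,\delta,c_0,\lambda_0$, each small in terms of its predecessors. A constant $C_\omega$ may depend on $\omega$, and $C_\delta,c_\delta$ may depend on both $\omega$ and $\delta$. No constant depends on $\lambda$, $N$, $b$ or $k$.

## 4 Quantization about a trapped kink

We first place the kink on the ring. Using a smooth cutoff, modify $f$ so that it is unchanged for $|z|\le Nh/4$ and equals $\pm a$ for $Nh/3\le\pm z\le Nh/2$. Extend the result to a function with $f_N(z+Nh)=-f_N(z)$. For $b\in\mathbb R/2Nh\mathbb Z$ put
$$
x^b_n=f_N(nh-b),\qquad u^b=-\partial_bx^b,\qquad t^b=u^b/|u^b|.
$$
Then $Tx^b=x^{b+h}$. The quantities $U(x^b)-M$, $\nabla U(x^b)$ and $|u^b|^2-m(b)$ are all $O(e^{-cN})$. By (11), $\lambda^{-2}e^{-cN}\to0$ as $\lambda\to0$.

Let $d(x)=\min_b|x-x^b|_\infty$. This function is 1-Lipschitz for the Euclidean norm. Suppose that $|x-x^b|_\infty<5\delta$. The vectors $u^b$ and $\partial_bu^b$ are bounded in $\ell^1$, so $b'\mapsto\langle x-x^{b'},u^{b'}\rangle$ has derivative $m(b')+O(\delta)$ for $b'=b+O(\delta)$. It therefore has a unique zero $X(x)=b+O(\delta)$.

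This zero does not depend on the choice of $b$, because $|x^b-x^{b'}|_\infty\ge c\min(1,\operatorname{dist}(b,b'))$. We thus have a collective coordinate on $\{d<5\delta\}$, with
$$
X(Tx)=X(x)+h,\qquad|\nabla X|^2=\frac{1+O(\delta)}{m(X)},\qquad|x-x^{X(x)}|_\infty\le\tfrac12C_1\delta . \tag{13}
$$

Next we replace $U$ near $x^b$ by a potential which is almost quadratic everywhere. Define
$$
z_n=\operatorname{dist}(nh-b,Nh\mathbb Z),\quad q_n=q(z_n),\quad p_n=e^{-\alpha\mu z_n/2},\quad w_n=\tfrac12(1+x_n^b/a),
$$
and $\epsilon(\zeta)=V''(a+\zeta)-q_\infty$. For $|\zeta|\le C_1\delta$,
$$
\big|V''(x_n^b+\zeta)-q_n-w_n\epsilon(\zeta)-(1-w_n)\epsilon(-\zeta)\big|\le\kappa p_n,\qquad\kappa=C\delta^{\alpha/2}. \tag{14}
$$
Indeed, by Hölder continuity the left side is both $O(\delta^\alpha)$ and $O(e^{-\alpha\mu z_n})$, and we take the geometric mean. We may also assume that $|\epsilon(\zeta)|\le\kappa/2$ on this range. By our order of choices, $C_\omega\kappa\le\omega$ for each constant $C_\omega$ below.

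Let $\delta'=\delta/C_2$, where the constant $C_2\ge2$ will be fixed in Lemma 3. Define $r$ by $r(0)=r'(0)=0$ and
$$
r''(\zeta)=\epsilon(\zeta)\ \text{ for }|\zeta|\le\delta'/2,\qquad r''(\zeta)=-\kappa\ \text{ otherwise}.
$$
Put
$$
\rho_n(y)=\lambda^{-2}\big[w_nr(\lambda y)+(1-w_n)r(-\lambda y)\big]-\tfrac12\kappa p_ny^2,\qquad P_b(y)=\tfrac12\langle y,W_by\rangle+\sum_n\rho_n(y_n).
$$
Here $W_b$ denotes the ring version of the Hessian, with on-site entries $q_n$. Integrating (14) twice, and using $r''\le\epsilon$, we find
$$
\lambda^{-2}\big[U(x^b+\lambda y)-M\big]\ge P_b(y)-\omega\qquad\text{if }\lambda|y|_\infty\le C_1\delta. \tag{15}
$$
Since $V''$ is bounded, we also have, for all $y$,
$$
\lambda^{-2}\big[U(x^b+\lambda y)-M\big]\le P_b(y)+\sum_n\big(\kappa p_n+C\,\mathbf 1_{\lambda|y_n|>\delta'/2}\big)y_n^2+Ce^{-cN}(\lambda^{-2}+|y|^2). \tag{16}
$$

Finally we hold the kink at $b$ with a weak harmonic trap:
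$$
K_b=-\tfrac12\nabla_y^2+P_b(y)+\tfrac12\omega^2\langle y,t^b\rangle^2. \tag{17}
$$
The quadratic part has matrix $W_b+\omega^2t^b\otimes t^b$. This is at least $c\omega^2$ for large $N$, as one sees by localizing near and far from the kink and using section 2.

Call an operator $K=-\frac12\nabla^2+\frac12\langle y,Ay\rangle+\sum_n\rho_n(y_n)$ *admissible* if
$$
A\ge c\omega^2,\qquad|A_{nm}|\le Ce^{-c\operatorname{dist}(n,m)},\qquad\rho_n(0)=\rho_n'(0)=0,\qquad|\rho_n''|\le2\kappa .
$$
Thus $K_b$ is admissible.

**Lemma 1.** *Let $\Phi$ be the normalized positive ground state of an admissible operator $K$, and let $\langle\cdot\rangle$ denote averages in the measure $\Phi^2dy$. Then*
$$
\langle F^2\rangle-\langle F\rangle^2\le\frac C\omega\langle|\nabla F|^2\rangle,\qquad\Big\langle F^2\log\frac{F^2}{\langle F^2\rangle}\Big\rangle\le\frac C\omega\langle|\nabla F|^2\rangle. \tag{18}
$$
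*In particular, the spectral gap of $K$ is at least $c\omega$. Moreover,*
$$
\big|\langle y_ny_m\rangle-\tfrac12(A^{-1/2})_{nm}\big|\le C_\omega\kappa,\qquad\langle\mathbf 1_{|y_n|>t}\rangle\le2e^{-c\omega t^2}\quad(t\ge2). \tag{19}
$$

*Proof.* Let $A_\pm=A\pm2\kappa$. The potential minus $\frac12\langle y,A_-y\rangle$ is convex and nonnegative. By the argument of Brascamp and Lieb [9], $\Phi(y)\exp\frac12\langle y,\sqrt{A_-}\,y\rangle$ is then log-concave. (The Mehler semigroup of $A_-$ preserves this property by Prékopa's theorem. So does multiplication by the exponential of a concave function, and one applies the Trotter formula.)

Thus $\Phi^2$ is uniformly log-concave with modulus $c\omega$. The Bakry-Émery criterion [10] gives (18), together with Gaussian concentration about the mean. The variance inequality of [9] bounds the covariance matrix: $\mathrm{Cov}\le\frac12A_-^{-1/2}$.

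For the opposite bound, let $e$ be the ground state energy and put $\Gamma_{nm}=\langle\partial_n\Phi,\partial_m\Phi\rangle$. For vectors $\xi,\eta$ we have
$$
(K-e)(\eta\cdot y)\Phi=-\eta\cdot\nabla\Phi,\qquad\langle\xi\cdot\nabla\Phi,(K-e)\,\xi\cdot\nabla\Phi\rangle\le\tfrac12\langle\xi,A_+\xi\rangle.
$$
The Cauchy-Schwarz inequality for the form $K-e$ gives $\langle\xi,\Gamma\eta\rangle^2\le\frac14\langle\xi,A_+\xi\rangle|\eta|^2$. Hence $\Gamma^2\le\frac14A_+$, and so $\Gamma\le\frac12\sqrt{A_+}$. By the uncertainty principle, $\mathrm{Cov}\ge\frac14\Gamma^{-1}\ge\frac12A_+^{-1/2}$. Therefore $\|\mathrm{Cov}-\frac12A^{-1/2}\|\le C_\omega\kappa$.

It remains to bound the mean. The mean force vanishes in the ground state, so $(A\langle y\rangle)_n=-\langle\rho_n'(y_n)\rangle$. The entries of $A^{-1}$ decay exponentially, by the Combes-Thomas estimate [11], so $A^{-1}$ has norm at most $C_\omega$ on $\ell^\infty$. Thus
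$$
|\langle y\rangle|_\infty\le C_\omega\kappa\,(1+|\langle y\rangle|_\infty),
$$
which gives $|\langle y\rangle|_\infty\le C_\omega\kappa$. ∎

Our reference energy $e_N$ is the ground state energy of the admissible operator
$$
K^{vac}=-\tfrac12\nabla^2+\tfrac12\langle y,W^{vac}y\rangle+\sum_n\lambda^{-2}r(\lambda y_n)
$$
on the *periodic* ring. We shall never need to compute it. Put $e_*=e_N+M/\lambda^2$.

Let $e(b)$ and $\hat\Phi_b$ be the ground state energy and ground state of $K_b$, and set
$$
\Phi_b(x)=\lambda^{-N/2}\hat\Phi_b\big((x-x^b)/\lambda\big).
$$
The construction is equivariant, so $\Phi_{b+h}(Tx)=\Phi_b(x)$.

**Lemma 2.** *Uniformly in $b$,*
$$
|e(b)-e_N-\mathcal E(b)|\le C\omega,\qquad\langle\Phi_b,H\Phi_b\rangle\le e_*+\mathcal E(b)+C\omega,\qquad\|\partial_b\hat\Phi_b\|\le C_\omega .
$$

*Proof.* Take $b\in[0,h]$, and label the sites by $-N/2<n\le N/2$. Let $\sigma_n=1$ for $n\ge1$ and $\sigma_n=-1$ otherwise. The substitution $y_n\mapsto\sigma_ny_n$ carries $K^{vac}$ to an operator on the antiperiodic ring. Its matrix $A_0$ is the vacuum matrix with the sign of the bond $(0,1)$ reversed.

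Let $A_1$ be the matrix of $K_b$. Then $\sum_{n,m}|(A_1-A_0)_{nm}|\le C$, and the anharmonic parts of the two operators differ by at most $C\kappa\sum_np_ny_n^2$. All convex combinations of the two operators are admissible. The Hellmann-Feynman formula and (19) therefore give
$$
e(b)-e_N=\frac14\int_0^1\operatorname{Tr}\big[(A_1-A_0)A_t^{-1/2}\big]dt+O(C_\omega\kappa).
$$

As $N\to\infty$, the integral converges uniformly in $b$ to its analogue on $\ell^2(\mathbb Z)$. To see this, approximate $x^{-1/2}$ by polynomials on $[c\omega^2,C]$ and use the exponential localization of $A_1-A_0$. By (7), the limit of the first term is
$$
\tfrac12\operatorname{Tr}\big(\sqrt{W_b}+\omega\Pi_b-\sigma\sqrt{W^{vac}}\,\sigma\big)=\mathcal E(b)+\omega/2,
$$
since conjugation by $\sigma$ does not change diagonal entries. This proves the first claim.

For the second, average (16) in $\hat\Phi_b^2$. By (19) the error terms contribute at most
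$$
C_\omega\kappa+C_\omega Ne^{-c\omega\delta^2/\lambda^2}+C_\omega e^{-cN}(\lambda^{-2}+N),
$$
which is $O(\omega)$ by (11). The trap is nonnegative and can be dropped.

Finally, $K_b$ is continuous and piecewise $C^1$ in $b$, with $|\partial_bK_b|\le C\sum_np_ny_n^2$. Hence $\|(\partial_bK_b)\hat\Phi_b\|\le C_\omega$, and the third claim follows from the spectral gap. ∎

## 5 A lower bound on the quantum energy

We first show that configurations which do not resemble a single kink cost energy of order $\lambda^{-2}$. This does not follow from (5) alone, because the zero-point energy is of order $N$, which may be much larger.

**Lemma 3.** *If $\varphi$ is supported in $\{d\ge\delta\}$, then $\langle\varphi,H\varphi\rangle\ge(e_*+c_\delta\lambda^{-2})\|\varphi\|^2$.*

*Proof.* Choose a smooth partition $j_+^2+j_-^2+j_0^2=1$ on $\mathbb R$, with $j_\pm=1$ on $|x\mp a|\le\delta'$, with $j_\pm$ supported in $|x\mp a|\le2\delta'$, and with $j_-(x)=j_+(-x)$. The function $\iota=j_+'^2+j_-'^2+j_0'^2$ is bounded by $C_\delta$ and is supported where $\delta'\le||x|-a|\le2\delta'$.

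For each labelling $\sigma\in\{+,-,0\}^N$, extended antiperiodically, put $j_\sigma=\prod_nj_{\sigma_n}(x_n)$. The IMS localization formula [12] reads
$$
\langle\varphi,H\varphi\rangle=\sum_\sigma\Big\langle j_\sigma\varphi,\Big(H-\frac{\lambda^2}2\sum_n\iota(x_n)\Big)j_\sigma\varphi\Big\rangle. \tag{20}
$$

Fix $\sigma$. Call the bond $(n,n+1)$ *regular* if $\sigma_n=\sigma_{n+1}\ne0$. Let $\Lambda$ be the set of endpoints of irregular bonds; it is nonempty, by antiperiodicity. Let $U_\Lambda$ be the sum of $L$ over the irregular bonds. On the support of $j_\sigma$ each such bond has energy at least $c\delta'^2$, so $|\Lambda|\le C_\delta U_\Lambda$.

The complement of $\Lambda$ consists of open segments, each carrying a constant nonzero label. At their sites, put $\zeta=\sigma_nx_n-a$. The definition of $r$ gives
$$
V(x_n)-\tfrac12q_\infty\zeta^2-r(\zeta)\ge\tfrac\kappa4(|\zeta|-\delta'/2)_+^2\ge\tfrac12\lambda^4\iota(x_n).
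$$
So each segment, with its share of the localization error, contributes at least the ground state energy of $K^{vac}$ restricted to that segment with free ends.

These energies sum to at least $e_N-C_\omega|\Lambda|$. Indeed, as a trial state for $K^{vac}$ take the product of the segment ground states and of standard Gaussians at the sites of $\Lambda$. By (19), each extra site and each extra bond costs at most $C_\omega$.

The $\sigma$ term of (20) is therefore at least the integral of $|j_\sigma\varphi|^2$ against
$$
e_N+\lambda^{-2}U_\Lambda-C_\delta|\Lambda|\ge e_N+(\lambda^{-2}-C_\delta)U_\Lambda .
$$
It remains to show that, on the support of $j_\sigma$, the inequality $U_\Lambda\le M+\delta'^2$ implies $d<\delta$.

In that case there are at most $C_\delta$ irregular bonds. Since the ring is antiperiodic, some maximal run of irregular bonds leads from the label $-$ to the label $+$. Summing (5) along this run shows that its energy is at least $M-C\delta'^2$, and that on it
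$$
|\bar x_{n+1}-g(\bar x_n)|+|x_n-\bar x_n|\le C\delta'. \tag{21}
$$
The other irregular bonds have total energy at most $C\delta'^2$. Hence all other sites are within $C\delta'$ of a vacuum, and no other bond joins different vacua. So (21) holds throughout the $N$ sites centred on the run.

Let $n_0$ be the first of these sites with $\bar x_{n_0}\ge0$. Then $\bar x_{n_0}\le g(0)+C\delta'<a$, and we may choose $b$ with $f(n_0h-b)=\bar x_{n_0}$. After a bounded number of steps, the forward orbit of this point enters a neighbourhood of $a$ on which $g$ is a contraction. Likewise its backward orbit enters a neighbourhood of $-a$ on which $g^{-1}$ is a contraction.

The errors in (21) therefore do not accumulate, and $|x-x^b|_\infty\le C\delta'+O(e^{-cN})$. This is less than $\delta$ if $C_2$ is large. ∎

We now localize in the kink position. Let $\xi,\tilde\xi$ be functions of $d$ with $\xi^2+\tilde\xi^2=1$ and gradients $O(1/\delta)$, such that $\xi=1$ for $d\le\delta$ and $\xi=0$ for $d\ge2\delta$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi\geq0$ and $\int\chi^2=1$. Put $\ell=\lambda/\sqrt\omega$ and
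$$
\varphi_b=\ell^{-1/2}\chi\Big(\frac{X-b}\ell\Big)\,\xi\varphi,\qquad\mathcal D_b(\varphi_b)=\langle\varphi_b,(K_b-e(b))\varphi_b\rangle\ge0,
$$
where $K_b$ is expressed in the variable $x=x^b+\lambda y$. Note that $\int_0^{2Nh}\|\varphi_b\|^2db=\|\xi\varphi\|^2$.

**Lemma 4.** *For every $\varphi$ in the form domain of $H$,*
$$
\langle\varphi,(H-E(0))\varphi\rangle+C\omega\|\varphi\|^2\ge\int_0^{2Nh}\big[v(b)\|\varphi_b\|^2+\mathcal D_b(\varphi_b)\big]db+\frac{c_\delta}{\lambda^2}\|\tilde\xi\varphi\|^2. \tag{22}
$$
*Moreover,*
$$
\langle\Phi_b,(H-E(0))\Phi_b\rangle\le v(b)+C\omega. \tag{23}
$$

*Proof.* The IMS errors of the two localizations are $O(\lambda^2/\delta^2)$ and $O(\lambda^2/\ell^2)$, and both are $O(\omega)$. Lemma 3 applies to $\tilde\xi\varphi$.

On the support of $\varphi_b$ we have $|x-x^b|_\infty\le C_1\delta$, by (13). We also have $|\langle x-x^b,t^b\rangle|\le C\ell$, by the definition of $X$. So (15) applies there, and the trap in (17) is at most $C\omega^2\ell^2/\lambda^2=C\omega$. By Lemma 2,
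$$
\langle\varphi_b,H\varphi_b\rangle\ge(e_*+\mathcal E(b)-C\omega)\|\varphi_b\|^2+\mathcal D_b(\varphi_b).
$$
Adding the pieces gives (22), with $e_*+\min\mathcal E$ in place of $E(0)$. In particular, $E(0)\ge e_*+\min\mathcal E-C\omega$.

The trial states of Lemma 2 give $E(0)\le e_*+\min\mathcal E+C\omega$. Both claims follow. ∎

## 6 The width of the kink band

Write $\Delta(k)=E(k)-E(0)$, and let $\Psi_0$ be the normalized ground state of $H$. We shall use the ground state representation
$$
\langle F\Psi_0,(H-E(0))F\Psi_0\rangle=\frac{\lambda^2}2\int|\nabla F|^2\Psi_0^2. \tag{24}
$$

### The upper bound

Suppose first that $S_*>0$. For a compact interval $J\subset\{v>0\}$ and $0<\eta<1/2$, let $s(b)$ be $1-\eta$ times the distance from $b$ to the complement of $J+h\mathbb Z$, in the metric $\sqrt{2mv}\,db$. Choose $J$, $\eta$ and an interval $I\subset J$ so that $2s\ge S_*-\varepsilon/2$ on $I$. These choices depend only on $\varepsilon$, and are made before that of $\omega$.

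By (22) and the continuity of $v$, we have $H-E(0)\ge Q$, where
$$
Q=v(X)-C\omega\ \text{ on }\{d<2\delta\},\qquad Q=c_\delta\lambda^{-2}\ \text{ on }\{d\ge2\delta\}.
$$
Let $\xi_1(d)$ be a cutoff equal to 1 for $d\le3\delta$ and to 0 for $d\ge4\delta$. Define the weight
$$
\Gamma=\lambda^{-1}s(X)\,\xi_1(d)+\beta\lambda^{-2}\min\{(d-2\delta)_+,\delta\},
$$
where $\beta^2=c_\delta/4$. Equation (24) with $F=e^\Gamma$ gives
$$
\int\big(Q-\tfrac12\lambda^2|\nabla\Gamma|^2\big)e^{2\Gamma}\Psi_0^2\le0 .
$$
There are three regions to consider.

- Where $d\ge2\delta$, the bracket is at least $c_\delta/2\lambda^2$.
- Where $d<2\delta$ and $X\in J+h\mathbb Z$, it is at least $\eta\min_Jv-C\omega>0$, by (13).
- Elsewhere $\Gamma=0$, and the bracket is at least $-C\omega$.

Hence $\int e^{2\Gamma}\Psi_0^2\le C_\delta$, and so
$$
\int_{d\le3\delta,\;X\in I+h\mathbb Z}\Psi_0^2\le C_\delta e^{-(S_*-\varepsilon/2)/\lambda},\qquad\int_{d\ge3\delta}\Psi_0^2\le C_\delta e^{-2\beta\delta/\lambda^2}. \tag{25}
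$$

Let $Y$ be a smooth nondecreasing function with $Y(b+h)=Y(b)+1$, which takes integer values outside $I+h\mathbb Z$. With $F=\xi_1(d)e^{ikY(X)}$, the state $F\Psi_0$ has momentum $k$ and norm close to 1. By (24) and (25),
$$
\Delta(k)\le C_\delta\big(k^2e^{-(S_*-\varepsilon/2)/\lambda}+e^{-2\beta\delta/\lambda^2}\big).
$$
For $k\ne0$ we have $|k|\ge\pi/N$, so the second term is negligible if $c_0<\beta\delta/2$. This is the upper bound in (12). If $S_*=0$, take $s=0$ and $Y(b)=b/h$.

The same estimates show that the kink is pinned in real time. When $S_*>0$, let $\varphi$ be the normalized multiple of $\xi_1(d)(1-|Y(X)|)_+\Psi_0$. It is supported on single-kink configurations whose position lies in an interval of length less than $2h$. By (24), (25) and translation invariance, its energy exceeds $E(0)$ by at most $\frac12e^{-(S_*-\varepsilon)/\lambda}$. Since $|e^{-ix}-1|^2\le2|x|$,
$$
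\|e^{-it(H-E(0))}\varphi-\varphi\|^2\le|t|\,e^{-(S_*-\varepsilon)/\lambda}. \tag{26}
$$

### A Harnack inequality along the valley

Let $\mathcal R=(H-E(0)+\omega)^{-1}$. This operator has a positive integral kernel. Write $\nu_b$ for the probability measure $\Phi_b^2dx$.

The next lemma bounds the amplitude for the kink to cross one cell. It combines Moser's device of estimating the logarithm of a supersolution [13] with the differentiation of relative entropy along a curve of measures, as used by Otto and Villani [14].

**Lemma 5.** *Fix $\eta>0$. If $\nu_b(\mathcal A)\ge\eta$ and $\nu_{b+h}(\mathcal B)\ge\eta$, then*
$$
\langle\mathbf 1_{\mathcal B}\Phi_{b+h},\mathcal R\,\mathbf 1_{\mathcal A}\Phi_b\rangle\ge c_{\omega,\eta}\exp\big[-(S+C\sqrt\omega)/\lambda\big].
$$

*Proof.* The function $G=\mathcal R\mathbf 1_{\mathcal A}\Phi_b$ is positive and $C^1$. For $b'\in[b,b+h]$ put $\psi_{b'}=\log(G/\Phi_{b'})$.

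Apply the ground state substitution with the positive supersolution $G$ to compactly supported cutoffs of $\Phi_{b'}$, and remove the cutoff by Fatou's lemma. Together with (23), this gives
$$
\frac{\lambda^2}2\int|\nabla\psi_{b'}|^2d\nu_{b'}+\int_{\mathcal A}\frac{\Phi_b}G\,d\nu_{b'}\le\langle\Phi_{b'},(H-E(0)+\omega)\Phi_{b'}\rangle\le v(b')+C\omega. \tag{27}
$$
By the Poincaré inequality (18), the variance of $\psi_{b'}$ in $\nu_{b'}$ is therefore at most $C_\omega$.

Consider its mean, $\mathcal I(b')=\int\psi_{b'}\,d\nu_{b'}$. We have $\partial_{b'}\Phi_{b'}=u^{b'}\cdot\nabla\Phi_{b'}+\dot\Phi_{b'}$, where $\dot\Phi_{b'}$ is the rescaling of $\partial_{b'}\hat\Phi_{b'}$. It is orthogonal to $\Phi_{b'}$. Differentiating and integrating by parts,
$$
\mathcal I'(b')=-\int u^{b'}\cdot\nabla\psi_{b'}\,d\nu_{b'}+2\int\big(\psi_{b'}-\mathcal I(b')\big)\Phi_{b'}\dot\Phi_{b'}\,dx .
$$
These operations are legitimate because, at fixed $N$ and $\lambda$, $\Phi_{b'}$ has Gaussian decay while $\log G$ and $\log\Phi_{b'}$ are $O(1+|x|^2)$. The latter bounds follow from the Feynman-Kac formula, since the potentials grow at most quadratically.

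Estimate the first term by (27), and the second by the variance bound and Lemma 2. We obtain
$$
|\mathcal I'|\le\lambda^{-1}\sqrt{2m(v+C\omega)}+C_\omega,\qquad\text{so}\qquad\mathcal I(b+h)\ge\mathcal I(b)-\frac{S+C\sqrt\omega}\lambda-C_\omega. \tag{28}
$$

At $b'=b$, (27) also gives $\int_{\mathcal A}e^{-\psi_b}d\nu_b\le C$. Thus $\psi_b\ge-\log(2C/\eta)$ on a set of $\nu_b$-measure at least $\eta/2$. The variance bound then forces $\mathcal I(b)\ge-C_{\omega,\eta}$.

At the other end, Chebyshev's inequality shows that $\psi_{b+h}\ge\mathcal I(b+h)-C_{\omega,\eta}$ on a subset of $\mathcal B$ of $\nu_{b+h}$-measure at least $\eta/2$. The quantity to be estimated is $\int_{\mathcal B}e^{\psi_{b+h}}d\nu_{b+h}$, so (28) completes the proof. ∎

### The lower bound

Let $0<k\le\pi$. We may assume that $\Delta(k)\le\omega$, since otherwise there is nothing to prove. Let $\Psi$ be an eigenfunction with momentum $k$ and energy $E(k)$, normalized by $\|\Psi\|^2=2N$.

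We first find a set on which $\Psi$ is not small. The function $\varphi=|\Psi|$ is $T$-invariant and has no more energy than $\Psi$. So (22) gives $\|\xi\varphi\|^2\ge N$ and, by periodicity,
$$
\int_0^h\|\varphi_b\|^2db\ge\tfrac12,\qquad\int_0^h\mathcal D_b(\varphi_b)\,db\le C\omega .
$$
Hence there is a $b$ with $\|\varphi_b\|^2\ge c$ and $\mathcal D_b(\varphi_b)\le C\omega\|\varphi_b\|^2$.

Put $F=\varphi_b/(\|\varphi_b\|\Phi_b)$, so that $\int F^2d\nu_b=1$. The logarithmic Sobolev inequality in (18) gives $\int F^2\log F^2\,d\nu_b\le C$. The set $\mathcal A_0=\{F^2\ge\frac12\}$ carries at least half of the measure $F^2\nu_b$, so the entropy inequality yields
$$
\tfrac12\log\frac1{\nu_b(\mathcal A_0)}\le C+\log2 .
$$
Thus $\nu_b(\mathcal A_0)\ge8\eta$ for some fixed $\eta>0$. On $\mathcal A_0$ we have
$$
|\Psi|\ge c\lambda^{1/2}\Phi_b,\qquad|X-b|\le\ell. \tag{29}
$$
In particular, the $2N$ translates $T^j\mathcal A_0$ are disjoint.

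On a subset of $\mathcal A_0$ of measure at least $2\eta$, the phase of $\Psi$ lies in one fixed quarter circle. Take a median of the phase on this subset. Let $\mathcal A$ be the part where the phase is at most the median, and $\mathcal A'$ the part where it is at least the median. Put $\mathcal B=T\mathcal A'$.

Then $\nu_b(\mathcal A)\ge\eta$ and $\nu_{b+h}(\mathcal B)\ge\eta$, and $|\Psi|\ge c\lambda^{1/2}\Phi_{b+h}$ on $\mathcal B$. For $x\in\mathcal A$ and $x'\in\mathcal B$, the phase difference $\theta=\arg\Psi(x')-\arg\Psi(x)$ lies in $[k,k+\pi/2]$. Hence $1-\cos\theta\ge\sin^2(k/2)$.

Since $\mathcal R\le1/\omega$ and $\mathcal R\Psi=\Psi/(\omega+\Delta(k))$, we have
$$
2N\frac{\Delta(k)}{\omega^2}\ge\langle|\Psi|,\mathcal R|\Psi|\rangle-\langle\Psi,\mathcal R\Psi\rangle=\iint\mathcal R(x,x')\,|\Psi(x)||\Psi(x')|\,(1-\cos\theta)\,dx\,dx'.
$$
The integrand is nonnegative and translation invariant. Restrict the integral to the $2N$ disjoint sets $T^j\mathcal A\times T^j\mathcal B$, and apply (29) and Lemma 5. This gives
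$$
\Delta(k)\ge c_\omega\,\lambda\,\sin^2(k/2)\exp\big[-(S+C\sqrt\omega)/\lambda\big].
$$
Choosing $C\sqrt\omega<\varepsilon$ completes the proof of the Theorem. ∎

## 7 Application to the $\cosh^{-\mu}$ kinks

The profiles $f'(z)=\cosh^{-\mu}z$ studied in [1] satisfy (1) with $\gamma=2$. The sine-Gordon kink has $\mu=1$ and the $\phi^4$ kink has $\mu=2$. To apply the Theorem we need exact information about the shape of $\mathcal E$.

**Proposition.** *(i) For $\mu=1$ and every $h>0$, $\mathcal E$ is strictly decreasing on $[0,h/2]$. Hence $S_*=S>0$.*

*(ii) For every $\mu>0$ we have $S_*>0$ for all $h$ outside a bounded set with no accumulation point in $(0,\infty)$.*

Write $J_b=h^2W_b$ and $J^{vac}=h^2W^{vac}$, on $\ell^2(\mathbb Z)$. The off-diagonal entries of $J_b$ are $-1$. Its diagonal entries are $D_n=D(nh-b)$, where $D=2+h^2q$ tends to $D_\infty=2\cosh\mu h$.

*Proof of (i).* By (7),
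$$
\mathcal E(b)=\frac1{2\pi h}\int_0^\infty\log Z(b,s)\,ds,\qquad Z(b,s)=\det\big[(J_b+s^2)(J^{vac}+s^2)^{-1}\big].
$$
For $\mu=1$, equation (3) becomes
$$
D(z)=2\cosh h-\sinh h\,[\tanh(z+h)-\tanh(z-h)].
$$
So $Z$ extends to an elliptic function of $b$, with periods $h$ and $i\pi$. Its only possible pole in a period cell is at $b=i\pi/2$.

Put $b=i\pi/2+\zeta$. Only two entries are singular at $\zeta=0$, namely $D_{\pm1}=\mp\sinh h/\zeta+O(1)$. The others are real and even in $n$ at $\zeta=0$, and $D_0=0$ there. Since $Z$ is affine in each entry, the pole is at most double. Therefore
$$
Z(b,s)=Z_0(s)-Z_1(s)\sinh^2h\;\wp(b-i\pi/2), \tag{30}
$$
where $\wp$ is the Weierstrass function with these periods, and $Z_1$ is the coefficient of $D_1D_{-1}$ in $Z$ at $\zeta=0$.

To find the sign of $Z_1$, truncate to $|n|\le n_0$. Deleting the sites $\pm1$ leaves the single site $0$ and two mirror-image real blocks. The resulting determinant is $s^2$ times the square of a real number. Dividing by the positive vacuum determinant and letting $n_0\to\infty$ gives $Z_1\ge0$. Also $Z_1\sim s^{-4}$ as $s\to\infty$, so $Z_1>0$ for large $s$.

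For a rectangular period lattice, $\wp(b-i\pi/2)$ is real and strictly increasing on $0\le b\le h/2$. So $Z$ is nonincreasing in $b$ for every $s$, and strictly decreasing for large $s$. This proves (i). ∎

*Proof of (ii).* We compare $b=0$ with $b=h/2$ as $h\to\infty$. Put $R=e^{\mu h}$, and call the sites with $|nh-b|\le h/2$ the *core*. Outside the core, (3) gives $D_n\ge2^{-\mu}R$ and $\sum|D_n-D_\infty|\le CR$, with $C$ now independent of $h$.

Let $P$ project onto the core, and $P'$ onto its two neighbours. The two bonds leaving the core are bounded above and below by $\pm(\eta P+2\eta^{-1}P')$. Take $\eta=R^{-1/4}$.

By (7), the trace of the square root is monotone in the operator. Adding $\eta P$ raises it by at most $2\sqrt\eta$. Once the bonds are cut, the $P'$ terms change it by $O(\eta^{-1}R^{-1/2})$. So the bonds may be cut at a cost $o(1)$, both in $J_b$ and in $J^{vac}$.

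On the outer block, the interpolating matrices in (7) satisfy $(A_t^{-1/2})_{nn}=((A_t)_{nn})^{-1/2}+O(R^{-3/2})$. Hence
$$
2h\,\mathcal E(b)=\operatorname{Tr}\sqrt{J_{\rm core}}-R^{1/2}\operatorname{Tr}P+\sum_{n\notin\rm core}\big(\sqrt{D_n}-\sqrt{D_\infty}\big)+o(1).
$$
For $b=0$ the core is a single entry which tends to $0$. For $b=h/2$ it is a $2\times2$ matrix whose eigenvalues tend to $0$ and $2$. Up to $o(1)$, the sites next to the core have $\sqrt{D_n}=\cosh^{\mu/2}h$ in the first case and $\sqrt{D_n}=(2\cosh h-1)^{\mu/2}$ in the second. The remaining sites contribute $O(R^{1/2}e^{-2h})$. Thus
$$
2h\,[\mathcal E(h/2)-\mathcal E(0)]=\sqrt2-R^{1/2}+2(2\cosh h-1)^{\mu/2}-2\cosh^{\mu/2}h+O(R^{1/2}e^{-2h})+o(1).
$$

For $\mu\ne2$ this is asymptotic to $(1-2^{1-\mu/2})e^{\mu h/2}$, as predicted in [1]. For $\mu=2$ it tends to $\sqrt2-2$. In every case it is nonzero for large $h$.

Finally, at $b=0$ and $b=h/2$, the difference $J_b+\Pi_b-J^{vac}$ is a real analytic, trace class valued function of $h>0$. Since $J_b+\Pi_b$ is strictly positive, $\mathcal E(h/2)-\mathcal E(0)$ is real analytic in $h$. Its zeros are therefore isolated. ∎

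## 8 Concluding remarks

We have shown that the QPN potential, although defined by a one-loop calculation with a classical kink position, determines whether the exact quantum kink is pinned. For the sine-Gordon profile the result is unconditional: at every lattice spacing the band width is $\exp[-(S+o(1))/\lambda]$, with $S>0$. For every other $\cosh^{-\mu}$ profile the band is exponentially narrow, except possibly at isolated spacings. The exponent is of order $1/\lambda$, whereas a classical PN barrier would give one of order $1/\lambda^2$. This difference distinguishes the two pinning mechanisms.

The range (11) includes rings far longer than the distance a phonon travels in the tunnelling time $e^{S/\lambda}$. It does not include the limit $N\to\infty$ at fixed $\lambda$. Beyond $N=e^{c/\lambda^2}$ one expects the ground state to contain virtual kink-antikink pairs, and our convex comparison states do not describe these.

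We have also not determined the prefactor of the exponential, or the exact exponent when $\mathcal E$ has several global minima per period. In the latter case (12) only confines the exponent to the interval $[S_*,S]$.
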